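\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathscr{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
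\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Autz}{\Aut^{\circ}}

\begin{document}

\title[Maximal connected groups acting on surfaces]{A short proof of the classification of maximal connected algebraic groups acting on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fong's classification of the maximal connected algebraic subgroups of $\Bir(X)$ for a surface $X$. It uses neither elementary transformations nor Maruyama's description of the automorphisms of ruled surfaces.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$, of arbitrary characteristic unless we say otherwise. Curves and surfaces are smooth, irreducible and projective, and algebraic groups are smooth. A \emph{connected algebraic subgroup} of the group $\Bir(X)$ of birational transformations of a surface $X$ is a subgroup carrying a structure of connected algebraic group for which its action on $X$ is rational. It is \emph{maximal} if it lies in no larger connected algebraic subgroup. The basic example is the reduced neutral component $\Autz(X)$ of the automorphism group scheme. A birational map $X\dashrightarrow X'$ identifies $\Bir(X)$ with $\Bir(X')$, and subgroups which correspond under such a map are called \emph{conjugate}.

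\begin{question}
For which surfaces $X$ is $\Autz(X)$ maximal, and which subgroups of $\Bir(X)$ are maximal?
\end{question}

The rational case goes back to Enriques \cite{Enriques}. The other surfaces were treated by Fong \cite{Fong}, whose answer consists of Theorems \ref{A}--\ref{D} below, with the same letters. The purpose of this text is to give a simpler proof of these four theorems.

The first one produces groups which are not maximal. We call a section of a $\PP^1$-bundle \emph{negative} if its self-intersection is negative. The statement in \cite{Fong} corresponds to $X=S$; we add case (3) because Theorem \ref{D} needs it.

\begin{theoremA}\label{A}
Let $S$ be a $\PP^1$-bundle over a curve $C$ of genus $g\geq 1$, and let $\eta\colon X\to S$ be a birational morphism of surfaces. Suppose that one of the following holds:
\begin{enumerate}
\item $S$ has a negative section,
\item $g\geq 2$ and the bundle $S$ is not trivial,
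\item $\eta$ is not an isomorphism.
\end{enumerate}
Then there are $\PP^1$-bundles $S_n$ over $C$ and birational maps $\phi_n\colon X\dashrightarrow S_n$, for $n\geq 1$, such that
\[
\Autz(X)\subsetneq \phi_1^{-1}\Autz(S_1)\phi_1\subsetneq \phi_2^{-1}\Autz(S_2)\phi_2\subsetneq\cdots.
\]
\end{theoremA}

Now let $C$ be an elliptic curve. For distinct points $z_1,z_2\in C$, put $S_{z_1,z_2}=\PP(\OO_C(z_1)\oplus\OO_C(z_2))$. The Atiyah surfaces $\A_0$ and $\A_1$ are the projectivizations of the non-split extensions of $\OO_C$ by $\OO_C$ and of $\OO_C(p)$ by $\OO_C$ respectively, where $p\in C$ is any point (see Lemma \ref{elliptic}).

\begin{theoremA}\label{B}
Let $C$ be a curve of genus $g\geq 1$. Up to conjugacy, the maximal connected algebraic subgroups of $\Bir(C\times\PP^1)$ are exactly the groups $\Autz(S)$, where $S=C\times \PP^1$ if $g\geq 2$, and $S$ is one of
\[
C\times\PP^1,\qquad S_{z_1,z_2}\ \ (z_1\neq z_2),\qquad \A_0,\qquad \A_1
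\]
if $g=1$. Groups belonging to two different entries of this list are never conjugate. The groups $\Autz(S_{z_1,z_2})$ and $\Autz(S_{z_1',z_2'})$ are conjugate precisely when an automorphism of $C$ sends $\{z_1,z_2\}$ onto $\{z_1',z_2'\}$.
\end{theoremA}

The surfaces of Theorem \ref{B} are also the only ones for which the maximal subgroups do not account for all the others.

\begin{theoremA}\label{C}
For a surface $X$, the group $\Bir(X)$ has a connected algebraic subgroup lying in no maximal one if and only if $X$ is birational to $C\times\PP^1$ with $C$ of positive genus.
\end{theoremA}

The last statement involves the surfaces $(C\times Y)/F$, where $C$ is an elliptic curve, $Y$ is a curve, and the finite subgroup $F\subset C$ acts on $C$ by translations and on $Y$ faithfully. Faithfulness excludes no surface, since one can first divide $C$ by the kernel of the action on $Y$. Such a surface is \emph{bielliptic} if $Y$ has genus $1$ and $F$ does not act on $Y$ by translations only, that is, $Y/F\simeq\PP^1$ \cite[Definition VI.19]{Beauville}. We write $E$ for the set of those for which $Y$ has genus at least $2$.

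\begin{theoremA}\label{D}
Suppose that $\operatorname{char}(\kk)=0$. In each birational class, the surfaces $X$ for which $\Autz(X)$ is maximal are given by the following table.
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{3.3cm}|p{5.7cm}|p{4.2cm}|}
\hline
$\kappa(X)$ & Birational class & Surfaces with $\Autz(X)$ maximal & $\Autz(X)$ for the other surfaces\\
\hline\hline
$-\infty$ & Rational & $\PP^2$ and the Hirzebruch surfaces $\FF_n$, $n\neq 1$ & Conjugate to a proper algebraic subgroup of a maximal one\\
\hline
$-\infty$ & $C\times\PP^1$, genus $g\geq1$ & $C\times\PP^1$; if $g=1$, also $S_{z_1,z_2}$, $\A_0$, $\A_1$ & Starts an infinite strictly increasing chain\\
\hline
$0$ & Abelian & Abelian surfaces; $\Autz(X)\simeq X$ & Trivial\\
\hline
$0$ & Bielliptic & Bielliptic surfaces $(C\times Y)/F$; $\Autz(X)\simeq C$ & Trivial\\
\hline
$0$ & K3 or Enriques & All; $\Autz(X)$ is trivial & \\
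\hline
$1$ & Meeting $E$ & Members $(C\times Y)/F$ of $E$; $\Autz(X)\simeq C$ & Trivial\\
\hline
$1$ & Not meeting $E$ & All; $\Autz(X)$ is trivial & \\
\hline
$2$ & General type & All; $\Autz(X)$ is trivial & \\
\hline
\end{tabular}
\end{center}
\end{theoremA}

Most of the work in \cite{Fong} concerns ruled surfaces. There, Theorem \ref{A} is obtained from a case division on the Segre invariant, several results of Maruyama \cite{Maruyama}, and an induction on elementary transformations. For Theorem \ref{B}, the surfaces of the list are built by elementary transformations, and their sections of small self-intersection are followed along the way. Theorem \ref{C} needs in addition a bound on the dimension of the maximal groups or, in the later proof of Fong and Zikas \cite[\S2]{FongZikas}, a factorization of equivariant birational maps.

We replace this by two observations. First, an endomorphism of rank one shows that a connected group acting fibrewise on a non-trivial $\PP^1$-bundle preserves a section (Lemma \ref{rankone} and Corollary \ref{invariant}). Second, once this section is put at infinity, the group consists of maps $y\mapsto ay+b$ with $a\in\kk^*$ and $b\in H^0(C,\OO_C(D))$ for one divisor $D$ (Lemma \ref{affine}). Enlarging $D$ proves Theorem \ref{A}, and the same two lemmas give the subgroup required in Theorem \ref{C}. The conjugacy classes in Theorem \ref{B} are read off from the sections of self-intersection $0$ and their normal bundles. For non-ruled surfaces we argue directly on orbits, without the structure theorems of Chevalley and Nishi--Matsumura. Apart from textbook material and the existence of Hilbert schemes, we use only the three general results stated at the beginning of Section \ref{equivariance}.

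Several ingredients are borrowed. Lemma \ref{fixed} and the plan of Proposition \ref{transitive} come from \cite{Fong}, and Lemma \ref{elliptic} is essentially due to Atiyah \cite{Atiyah} (see also \cite[Theorem V.2.15]{Hartshorne}); we prove all three. The argument for Lemma \ref{rankone} is the classical one showing that stable bundles are simple \cite{NS}. The groups of Lemma \ref{affine} appear in \cite{Maruyama,FongZikas}, and Koll\'ar \cite{Kollar} enlarges them by increasing the divisor, for sufficiently unstable bundles over bases of any dimension. Invariant subbundles are used for $\PP^2$-bundles in \cite{FongZimmermann}. The description of the non-ruled case is credited to Brion in \cite{Fong}, and our proof of it specializes standard arguments found in \cite{Matsumura} and \cite[Chapter 2]{BSU}. For the analogue of Theorem \ref{D} in positive characteristic, which we do not treat, see \cite{FongMaccan}.

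\section{Preliminaries}

\subsection{Equivariance and fixed points}\label{equivariance}

We quote three results on group actions. The first combines Weil's regularization \cite{Weil}, the existence of a normal projective model \cite[Corollary 3]{Brion}, and resolution by normalizations and blowups of singular points \cite[Remark B, p.~155]{Lipman}.

\begin{theorem}\label{regularization}
For every connected algebraic subgroup $G\subset\Bir(X)$, there are a surface $X'$ and a birational map $\phi\colon X\dashrightarrow X'$ with $\phi G\phi^{-1}\subset\Autz(X')$.
\end{theorem}

\begin{lemma}[Blanchard, {\cite[Proposition 4.2.1]{BSU}}]\label{Blanchard}
A morphism $f\colon X\to Y$ of projective varieties with $f_*\OO_X=\OO_Y$ is equivariant for a unique homomorphism of algebraic groups $\Autz(X)\to\Autz(Y)$.
\end{lemma}

\begin{theorem}[{\cite{Matsumura}, \cite[Theorem 1]{Popov}}]\label{linear}
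A surface with a non-trivial action of a connected linear algebraic group is birational to $C\times\PP^1$ for some curve $C$.
\end{theorem}

A surface is \emph{minimal} if it contains no $(-1)$-curve, and every surface has a birational morphism onto a minimal one. The minimal rational surfaces are $\PP^2$ and the $\FF_n$ with $n\neq1$. If $C$ has positive genus, the minimal surfaces birational to $C\times\PP^1$ are the $\PP^1$-bundles over $C$ \cite[V.5.8.2--V.5.8.4]{Hartshorne}.

\begin{lemma}\label{fixed}
Let $S$ and $X$ be surfaces.
\begin{enumerate}
\item If $\eta\colon X\to S$ is a birational morphism, then $\eta\Autz(X)\eta^{-1}$ is a connected algebraic subgroup of $\Autz(S)$. It has a fixed point if $\eta$ is not an isomorphism.
\item Suppose that $S$ is minimal and that $\Autz(S)$ has no fixed point. Then every birational map $\phi\colon S\dashrightarrow X$ with $\phi\Autz(S)\phi^{-1}\subset\Aut(X)$ is an isomorphism, and $\Autz(S)$ is maximal.
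\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\subset\Autz(S)$ be a connected algebraic subgroup and $\phi\colon S\dashrightarrow X$ a birational map with $\phi G\phi^{-1}\subset\Aut(X)$. For $\alpha\in G$, the maps $\phi$ and $\phi\alpha$ have the same finite set of indeterminacy points. Hence $G$ permutes these points and, being connected, fixes them. Together with Lemma \ref{Blanchard}, this gives (1) by taking $\phi=\eta^{-1}$. In (2) it shows that $\phi$ is a morphism, hence an isomorphism since $S$ is minimal. Maximality follows by applying this to a map $\phi$ which regularizes a connected algebraic subgroup containing $\Autz(S)$.
\end{proof}

Theorem \ref{regularization} and Lemma \ref{fixed} (1) give at once:

\begin{corollary}\label{minimal}
Every connected algebraic subgroup of $\Bir(X)$ is conjugate to a subgroup of $\Autz(S)$ for some minimal surface $S$. A maximal one is conjugate to $\Autz(S)$ itself.
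\end{corollary}

\subsection{Generalities on $\PP^1$-bundles}

Every $\PP^1$-bundle $\pi\colon S\to C$ over a curve is the bundle $\PP(V)$ of lines in a vector bundle $V$ of rank $2$. We write $\Aut_C(S)$ for the group of automorphisms $\alpha$ with $\pi\alpha=\pi$. We use the following standard facts.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{Pnormal} The sections of $S$ are the curves $\sigma_M=\PP(M)$, where $M\subset V$ is a line subbundle. The normal bundle of $\sigma_M$ is the restriction of the relative tangent bundle, namely $M^{-1}\otimes (V/M)$. Thus $\sigma_M^2=\deg V-2\deg M$.
\item\label{Pthree} If three sections $\sigma_{M_1},\sigma_{M_2},\sigma_{M_3}$ are pairwise disjoint, then $S$ is trivial. Indeed $V=M_1\oplus M_2$ and $M_1\simeq V/M_3\simeq M_2$.
\item\label{Plift} The image of $\Aut(V)$ has finite index in $\Aut_C(S)$. Indeed, the central extension of Zariski sheaves $1\to\OO_C^*\to\GL(V)\to\PGL(V)\to1$ gives an exact sequence $\Aut(V)\to\Aut_C(S)\to\Pic(C)$. A line bundle $L$ in the image satisfies $V\simeq V\otimes L$. Taking determinants, it lies in the finite group $\Pic(C)[2]$.
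\item\label{Pbase} If $C$ has positive genus, every map $\PP^1\to C$ is constant. A birational map between $\PP^1$-bundles over $C$ therefore induces an automorphism of $C$, and is an isomorphism over a dense open subset of $C$.
\end{enumerate}

\subsection{Bundles over an elliptic curve}

Let $C$ be an elliptic curve with a chosen origin, and let $t_c$ be the translation by $c\in C$. Summing the points of a divisor gives an isomorphism $s\colon\Pic^d(C)\to C$ for each $d$, and
\begin{equation}\label{translation}
s(t_c^*N)=s(N)-dc\qquad\text{for } N\in\Pic^d(C).
\end{equation}
In particular, translations act trivially on $\Pic^0(C)$.

\begin{lemma}\label{elliptic}
Up to isomorphism over $C$, the $\PP^1$-bundles over $C$ without negative section are $C\times\PP^1$, the $S_{z_1,z_2}$, $\A_0$ and $\A_1$. They have respectively infinitely many, two, one and no sections of self-intersection $0$. Each of them is isomorphic over $C$ to its pullback by any translation.
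\end{lemma}

\begin{proof}
Let $S=\PP(V)$ have no negative section. Twist $V$ so that a section of least self-intersection corresponds to a subbundle $\OO_C$. By \ref{Pnormal} we get an exact sequence
\begin{equation}\label{extension}
0\to\OO_C\to V\to N\to0
\end{equation}
with $\deg N\geq0$, and $V$ has no line subbundle of positive degree. So a non-zero global section of $V$ vanishes nowhere. If $\deg V\geq2$, Riemann--Roch gives two independent global sections; they trivialize $V$, which is absurd. Hence either $\deg N=0$, or $N\simeq\OO_C(p)$ and \eqref{extension} does not split. The space $\Ext^1(N,\OO_C)$ is dual to $H^0(C,N)$, so it is a line for $N\simeq\OO_C$ or $\OO_C(p)$, and is zero for non-trivial $N$ of degree $0$. Such an $N$ has the form $\OO_C(z_2-z_1)$. This gives the four types.

Conversely, each type comes from a sequence \eqref{extension} of this kind. A line subbundle $M$ other than the given $\OO_C$ maps non-trivially to $N$. Thus $\deg M\leq\deg N$, with equality exactly when $M$ is the image of a splitting. In all four cases we get $\deg M\leq0$, so there is no negative section. On $\A_1$, all sections have odd self-intersection. In the first three cases, the sections of self-intersection $0$ are $\sigma_{\OO_C}$ and those given by the splittings, of which there are respectively infinitely many, one and none.

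The last assertion is now clear for the first three types. For $\A_1=\PP(V)$, it suffices to see that the choice of $p$ is irrelevant. Given $p'\in C$, choose $L\in\Pic^0(C)$ with $L^{2}\simeq\OO_C(p'-p)$. Then $V\otimes L$ has determinant $\OO_C(p')$, has a non-zero global section by Riemann--Roch, and has no line subbundle of positive degree. It is therefore a non-split extension of $\OO_C(p')$ by $\OO_C$.
\end{proof}

\section{The classification}

\subsection{Invariant sections and infinite chains}

In this subsection we prove Theorem \ref{A}. We fix a $\PP^1$-bundle $\pi\colon S=\PP(V)\to C$ over a curve of genus $g\geq1$. The group $\Autz(S)$ acts on $C$ through $\Autz(C)$ (Lemma \ref{Blanchard}), which is trivial if $g\geq2$ and consists of the translations if $g=1$.

\begin{lemma}\label{rankone}
Let $\Gamma\subset\Aut_C(S)$ be an infinite subgroup. Then $S$ has a section $\sigma$ with $\sigma^2\leq0$. If $\Gamma$ fixes some fibre pointwise, then $S$ has a negative section.
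\end{lemma}

\begin{proof}
By \ref{Plift}, some element of $\Gamma$ comes from a non-scalar automorphism $u$ of $V$. Choose $z\in C$ and an eigenvalue $\lambda$ of $u$ on the fibre of $V$ at $z$, and put $v=u-\lambda\neq0$. The function $\det v$ is regular on $C$ and vanishes at $z$, so it is zero. Hence $v$ has generic rank one. Let $M$ be its kernel and $M'$ the line subbundle containing its image. Since $v$ induces a non-zero map $V/M\to M'$, we have by \ref{Pnormal}
\[
\sigma_M^2+\sigma_{M'}^2=2\bigl(\deg(V/M)-\deg M'\bigr)\leq0.
\]
If $\Gamma$ fixes a fibre pointwise, take for $z$ the point below it. Then $v$ vanishes at $z$, and the inequality is strict.
\end{proof}

\begin{corollary}\label{invariant}
If $S$ is not trivial, every connected algebraic subgroup $G\subset\Autz(S)$ acting trivially on $C$ preserves a section.
\end{corollary}

\begin{proof}
We may assume that $G$ is not trivial, so that Lemma \ref{rankone} gives a section $\sigma$ with $\sigma^2\leq0$. Its translates under $G$ are numerically equivalent to it, so distinct translates are disjoint. By \ref{Pthree} there are at most two of them. Since $G$ is connected, there is only one.
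\end{proof}

\begin{lemma}\label{negative}
If $S$ has a negative section $\sigma$, then $\Autz(S)$ preserves $\sigma$ and acts trivially on $C$.
\end{lemma}

\begin{proof}
For $\alpha\in\Autz(S)$ we have $\alpha(\sigma)\cdot\sigma=\sigma^2<0$, so $\alpha(\sigma)=\sigma$. Suppose that $g=1$ and that $\alpha$ induces $t_c$ on $C$. Then $t_c$ preserves the class of the normal bundle of $\sigma\simeq C$, which has degree $d=\sigma^2\neq0$. By \eqref{translation} we get $dc=0$. So the image of $\Autz(S)$ in $\Autz(C)$ is finite and connected, hence trivial.
\end{proof}

For an effective divisor $D$ on $C$, we view $H^0(C,\OO_C(D))$ as a subspace of $\kk(C)$ and define
\[
G_D=\bigl\{(x,y)\mapsto(x,ay+b(x))\ \big|\ a\in\kk^*,\ b\in H^0(C,\OO_C(D))\bigr\}\subset\Bir(C\times\PP^1).
\]
This is a connected algebraic subgroup, isomorphic to $H^0(C,\OO_C(D))\rtimes\mathbb{G}_m$.

\begin{lemma}\label{affine}
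Let $D$ be a non-zero effective divisor on $C$.
\begin{enumerate}
\item Let $G\subset\Aut_C(S)$ be a subgroup preserving a section $\sigma$. Let $y\in H^0(S,\OO_S(\sigma+\pi^*D))$ be a function generating $\kk(S)$ over $\kk(C)$. Then $(\pi,y)\colon S\dashrightarrow C\times\PP^1$ conjugates $G$ into $G_D$.
\item The group $G_D$ is conjugate to $\Autz\bigl(\PP(\OO_C(D)\oplus\OO_C)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $y$ is a coordinate on the generic fibre, with its pole at $\sigma$. So for $\alpha\in G$ we have $y\circ\alpha=ay+b$ with $a\in\kk(C)^*$ and $b\in\kk(C)$. Since $1/y$ is an equation of $\sigma$ at its generic point, $\alpha$ acts on the normal bundle of $\sigma$ as multiplication by $a^{-1}$. An automorphism of a line bundle on $C$ is constant, so $a\in\kk^*$. Next, $\alpha$ preserves the divisor $\sigma+\pi^*D$, so $b=y\circ\alpha-ay$ lies in $H^0(S,\OO_S(\sigma+\pi^*D))\cap\kk(C)=H^0(C,\OO_C(D))$.

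(2) Let $S=\PP(\OO_C(D)\oplus\OO_C)$. The inclusion $\OO_C(D)\oplus\OO_C\subset\kk(C)^2$ gives coordinates $[y_0:y_1]$ on the generic fibre. The function $y=y_0/y_1$ has polar divisor $\sigma+\pi^*D$, where $\sigma=\sigma_{\OO_C(D)}$, and $\sigma^2=-\deg D<0$. By Lemma \ref{negative} and (1), the map $(\pi,y)$ conjugates $\Autz(S)$ into $G_D$. The image is all of $G_D$, because the matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ form a connected group of automorphisms of $\OO_C(D)\oplus\OO_C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Let $G=\eta\Autz(X)\eta^{-1}\subset\Autz(S)$. We claim that $G$ acts trivially on $C$ and preserves a section $\sigma$. In case (1) this is Lemma \ref{negative}, and in case (2) it is Corollary \ref{invariant}. In case (3), the group $G$ fixes a point of $S$ by Lemma \ref{fixed} (1), so it acts trivially on $C$. Then Corollary \ref{invariant} applies unless $S=C\times\PP^1$. In that event $G\subset\Aut_C(S)=\PGL_2(\kk)$, and $G$ preserves the constant section through its fixed point.

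Choose a coordinate $y$ on the generic fibre with its pole at $\sigma$. Its other poles on $S$ are fibres, so $y\in H^0(S,\OO_S(\sigma+\pi^*D))$ for some effective divisor $D$ of degree at least $2g$. By Lemma \ref{affine} (1), $G$ is conjugate to a subgroup of $G_D$. By Riemann--Roch,
\[
G_D\subsetneq G_{2D}\subsetneq G_{3D}\subsetneq\cdots,
\]
and Lemma \ref{affine} (2) gives the statement with $S_n=\PP(\OO_C((n+1)D)\oplus\OO_C)$.
\end{proof}

\subsection{The maximal subgroups of $\Bir(C\times\PP^1)$}

To prove Theorem \ref{B}, it remains to study the bundles which Theorem \ref{A} does not cover.

\begin{proposition}\label{transitive}
Let $S$ be a $\PP^1$-bundle without negative section over an elliptic curve $C$. Then $\Autz(S)$ acts transitively on $C$.
\end{proposition}

\begin{proof}
By Lemma \ref{elliptic}, every translation of $C$ lifts to an automorphism of $S$. It suffices to show that $\Autz(S)$ has finite index in $\Aut(S)$: its image in $\Autz(C)\simeq C$ is then closed and infinite.

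By \ref{Pbase}, an automorphism $\alpha$ of $S$ fixes the numerical classes of a fibre and of $K_S$, and these span $\operatorname{Num}(S)\otimes\mathbb{Q}$. Fix an ample line bundle $H$ on $S$. With respect to $H\boxtimes H$, the graph of $\alpha$ has Hilbert polynomial $\chi(S,(H\otimes\alpha^*H)^n)$, which equals $\chi(S,H^{2n})$ by Riemann--Roch. The Hilbert scheme of $S\times S$ for this polynomial is projective, and the graphs of automorphisms form an open subscheme of it \cite{Grothendieck}. Hence $\Aut(S)$ has finitely many components.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
By Corollary \ref{minimal}, a maximal subgroup is conjugate to $\Autz(S)$ for a $\PP^1$-bundle $S$ over $C$. By Theorem \ref{A} and Lemma \ref{elliptic}, $S$ is one of the surfaces in the statement. Conversely, on each of these $\Autz(S)$ has no fixed point: it contains $\PGL_2$ if $S=C\times\PP^1$, and Proposition \ref{transitive} applies otherwise. By Lemma \ref{fixed} (2), these groups are maximal, and two of them are conjugate if and only if the surfaces are isomorphic.

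The number of sections of self-intersection $0$ is invariant under isomorphisms by \ref{Pbase}, and it separates the four entries by Lemma \ref{elliptic}. If $f\in\Aut(C)$ sends $\{z_1,z_2\}$ onto $\{z_1',z_2'\}$, then $S_{z_1,z_2}$ is the pullback of $S_{z_1',z_2'}$ by $f$, so the two surfaces are isomorphic. Conversely, an isomorphism $S_{z_1,z_2}\to S_{z_1',z_2'}$ induces some $f\in\Aut(C)$ and matches the two pairs of sections of self-intersection $0$. By \ref{Pnormal}, their normal bundles are $\OO_C(\pm(z_1-z_2))$ and $\OO_C(\pm(z_1'-z_2'))$. After exchanging $z_1'$ and $z_2'$ if needed, we get
\[
f(z_1)-f(z_2)\sim z_1'-z_2'.
\]
This relation persists when $f$ is composed with a translation, so we may assume that $f(z_1)=z_1'$. Then $f(z_2)\sim z_2'$, that is, $f(z_2)=z_2'$.
\end{proof}

\subsection{Proof of Theorems \ref{C} and \ref{D}}

\begin{proposition}\label{nonruled}
Let $X$ be a surface which is not birational to $C\times\PP^1$ for any curve $C$. Then $G=\Autz(X)$ is an abelian variety acting with finite stabilizers. If $G$ is not trivial, then it is maximal.
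\end{proposition}

\begin{proof}
The reduced stabilizer $G_x$ of a point $x$ acts linearly on each $\OO_{X,x}/\mathfrak{m}_x^n$. The kernels form a decreasing sequence of closed subsets whose intersection is $\{1\}$, so one of them is a single point. Thus $G_x$ is linear, and it is finite by Theorem \ref{linear}. All orbits then have the same dimension, so they are closed. Being finite over an orbit, $G$ is complete.

Suppose that $G$ is not trivial, and let $\eta\colon X\to S$ be a birational morphism onto a minimal surface. By the above, applied to $S$, the group $\eta G\eta^{-1}$ has no fixed point. Lemma \ref{fixed} now shows that $\eta$ is an isomorphism and that $G$ is maximal.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
The group $\PGL_3$ acts transitively on $\PP^2$. The group $\GL_2$ acts on $\FF_n=\PP(\OO_{\PP^1}(n)\oplus\OO_{\PP^1})$, transitively on the base. By Lemma \ref{fixed} (2), $\Autz(S)$ is thus maximal for every minimal rational surface $S$, and Corollary \ref{minimal} settles the case where $X$ is rational.

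If $X$ is as in Proposition \ref{nonruled}, that proposition and Theorem \ref{regularization} place every non-trivial connected algebraic subgroup in a maximal one. The trivial subgroup either lies in a non-trivial one or is itself maximal.

Finally, let $C$ have positive genus and let $D$ be an effective divisor with $h^0(C,\OO_C(D))\geq2$. Suppose that $G_D$ lies in a maximal subgroup of $\Bir(C\times\PP^1)$. By Corollary \ref{minimal} and Theorem \ref{A}, there is a birational map $\phi$ from $C\times\PP^1$ to a $\PP^1$-bundle $S$ over $C$ without negative section, such that $\phi G_D\phi^{-1}\subset\Autz(S)$. By \ref{Pbase}, $\phi$ is an isomorphism over a neighbourhood of some point $z\in C$ outside the support of $D$. The elements $(x,y)\mapsto(x,y+b(x))$ of $G_D$ with $b(z)=0$ form an infinite group. Its conjugate by $\phi$ lies in $\Aut_C(S)$ and fixes a fibre pointwise. This contradicts Lemma \ref{rankone}.
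\end{proof}

From now on $\operatorname{char}(\kk)=0$. For a surface $X=(C\times Y)/F$ as in the introduction, the quotient map is \'etale. Hence the Kodaira dimension and the irregularity of $X$ are
\begin{equation}\label{invariants}
\kappa(X)=\kappa(C\times Y)=\kappa(Y),\qquad q(X)=\dim H^0(C\times Y,\Omega^1)^F=1+g(Y/F).
\end{equation}

\begin{proposition}\label{quotient}
Let $X$ be a surface with $\kappa(X)\geq0$. Then $\Autz(X)$ is non-trivial if and only if $X$ is abelian, bielliptic or in $E$. In the first case $\Autz(X)\simeq X$. In the other two, $\Autz(X)\simeq C$ for $X=(C\times Y)/F$.
\end{proposition}

\begin{proof}
By Proposition \ref{nonruled}, $G=\Autz(X)$ is an abelian variety of dimension at most $2$ with finite stabilizers. If $\dim G=2$, then $X$ is a single orbit. As $G$ is commutative and acts faithfully, the stabilizers are trivial and $X\simeq G$ is abelian.

Suppose that $G=C$ is an elliptic curve, and let $H$ be an ample line bundle on $X$. Pulling $H$ back by the action $C\times X\to X$ gives a family of line bundles on $C$, hence a morphism $f\colon X\to\Pic^d(C)\simeq C$. Here $d>0$, because the orbit maps are finite. By \eqref{translation},
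\[
f(c\cdot x)=f(x)-dc.
\]
So $f$ is surjective and $C$ permutes its fibres transitively; by generic smoothness they are all smooth. Let $Y$ be a connected component of $f^{-1}(0)$, and let $F=\{e\in C\mid e\cdot Y=Y\}$. If $e\cdot Y$ meets $Y$, then $de=0$, so $e$ permutes the components of $f^{-1}(0)$ and therefore lies in $F$. It follows that $F$ is finite, and that the non-empty fibres of
\[
C\times Y\to X,\qquad (c,y)\mapsto c\cdot y,
\]
are the orbits of $F$ for the action $e\cdot(c,y)=(c+e,(-e)\cdot y)$. The induced morphism of surfaces $(C\times Y)/F\to X$ is injective, hence bijective. In characteristic $0$ it is thus an isomorphism, by Zariski's main theorem. The group $F$ acts faithfully on $Y$ since $X=C\cdot Y$, and $Y$ has positive genus by \eqref{invariants}. If $Y$ has genus $1$ and $F$ acts on it by translations, then $X$ is abelian. Otherwise $X$ is bielliptic or in $E$.

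Conversely, an abelian surface acts on itself, so $G\simeq X$ because $\dim G\leq2$. If $X=(C\times Y)/F$ is bielliptic or in $E$, then $C$ acts on $X$ through the first factor. This action is faithful because $F$ acts faithfully on $Y$. By \eqref{invariants} we have $q(X)=1$ or $\kappa(X)=1$, so $X$ is not abelian. Thus $\dim G=1$ and $G\simeq C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{D}}]
By the classification of surfaces \cite{Beauville}, $X$ belongs to exactly one row of the table. Let $\eta\colon X\to S$ be a birational morphism onto a minimal surface.

If $X$ is rational, we saw in the proof of Theorem \ref{C} that $\Autz(S)$ is maximal and has no fixed point. If $\eta$ is not an isomorphism, then $\eta\Autz(X)\eta^{-1}$ has a fixed point by Lemma \ref{fixed} (1), so it is a proper algebraic subgroup of $\Autz(S)$. This gives the first row.

In the second row, the listed surfaces have maximal groups by Theorem \ref{B}. By Lemma \ref{elliptic}, every other surface of that row satisfies one of the hypotheses of Theorem \ref{A}.

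Let $\kappa(X)\geq0$. By Propositions \ref{nonruled} and \ref{quotient}, if $X$ is abelian, bielliptic or in $E$, then $\Autz(X)$ is maximal and has the stated form. For any other $X$ the group $\Autz(X)$ is trivial. By Theorem \ref{regularization}, it then fails to be maximal exactly when $X$ is birational to a surface $X'$ with $\Autz(X')$ non-trivial, that is, to an abelian surface, a bielliptic surface or a member of $E$. This gives the remaining rows.
\end{proof}

\begin{thebibliography}{BSU13}

\bibitem[Ati57]{Atiyah}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Bea96]{Beauville}
A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., London Math. Soc. Student Texts 34, Cambridge University Press, 1996.

\bibitem[Bri17]{Brion}
M.~Brion, \emph{Algebraic group actions on normal varieties}, Trans. Moscow Math. Soc. \textbf{78} (2017), 85--107.

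\bibitem[BSU13]{BSU}
M.~Brion, P.~Samuel and V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, CMI Lecture Series in Mathematics 1, Hindustan Book Agency, 2013.

\bibitem[Enr93]{Enriques}
F.~Enriques, \emph{Sui gruppi continui di trasformazioni cremoniane nel piano}, Rend. Accad. Lincei (5) \textbf{2} (1893), 468--473.

\bibitem[Fon24]{Fong}
P.~Fong, \emph{Connected algebraic groups acting on algebraic surfaces}, Ann. Inst. Fourier \textbf{74} (2024), no.~2, 545--587; arXiv:2004.05101.

\bibitem[FM24]{FongMaccan}
P.~Fong and M.~Maccan, \emph{Isotrivial elliptic surfaces in positive characteristic}, arXiv:2405.11602.

\bibitem[FZ23]{FongZikas}
P.~Fong and S.~Zikas, \emph{Connected algebraic subgroups of groups of birational transformations not contained in a maximal one}, C. R. Math. \textbf{361} (2023), 313--322.

\bibitem[FZ26]{FongZimmermann}
P.~Fong and S.~Zimmermann, \emph{Automorphism groups of Mori Del Pezzo fibrations over an irrational curve}, arXiv:2603.26416.

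\bibitem[Gro61]{Grothendieck}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp.~221, 1960/61.

\bibitem[Har77]{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Kol24]{Kollar}
J.~Koll\'ar, \emph{Automorphisms of unstable $\PP^1$-bundles}, arXiv:2405.18201.

\bibitem[Lip78]{Lipman}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem[Mar71]{Maruyama}
M.~Maruyama, \emph{On automorphism groups of ruled surfaces}, J. Math. Kyoto Univ. \textbf{11} (1971), 89--112.

\bibitem[Mat63]{Matsumura}
H.~Matsumura, \emph{On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat. (8) \textbf{34} (1963), 151--155.

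\bibitem[NS65]{NS}
M.~S. Narasimhan and C.~S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. (2) \textbf{82} (1965), 540--567.

\bibitem[Pop16]{Popov}
V.~L. Popov, \emph{Birational splitting and algebraic group actions}, Eur. J. Math. \textbf{2} (2016), 283--290.

\bibitem[Wei55]{Weil}
A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

\end{thebibliography}

\end{document}
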